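\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of exponential separation in $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krushkal's sharp bound for separating surfaces from a capped grope. The grope is not modified: a count of abelian normal subgroups, followed by finger moves, takes the place of grope splitting, surgery and contraction/pushoff. The Freedman--Teichner theorem on $\pi_1$--null disks follows as a corollary.
\end{abstract}

\maketitle

The disk embedding theorem, and with it topological surgery in dimension four, rests on a problem about immersed surfaces, cf \cite{FQ}, \cite{FT}. A circle is known to bound a capped grope, and one would like it to bound a disk which avoids certain other surfaces, or whose double point loops are trivial in the ambient manifold. New self-intersections are permitted along the way. By results of Freedman--Teichner \cite{FT} and Krushkal \cite{K}, a grope of height $h$ can handle up to $2^h-1$ surfaces or group elements. The first of these papers uses the theory of colored link homotopy. The second rebuilds the grope by an inductive splitting procedure, until the pigeonhole principle applies to the caps of each branch.

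In this note we leave the grope as it is, and use it only to write its boundary as a product of commutators, each involving two meridians of the same surface. One finger move for each commutator then completes the separation. The genera of the stages, the framings, and the distribution of the intersections among the caps play no role. The ingredients are classical, and their sources are discussed after the statements.

Our terminology is that of \cite{FQ}, \cite{K}. A \emph{capped grope} $(g^c,\gamma)$ of height $0$ is a disk, called a \emph{cap}, with boundary $\gamma$. One of height $h\geq 1$ consists of a compact connected oriented surface with boundary circle $\gamma$, and capped gropes of height $h-1$ attached along the curves of a standard symplectic basis. The \emph{body} is what remains when the interiors of the caps are deleted. Immersions are smooth and in general position. (As usual this covers topological manifolds, since a small neighborhood of $g^c$ is a smooth plumbing which the surfaces meet in normal disks.) We write $[x,y]=xyx^{-1}y^{-1}$, and $D$ is the closed unit disk in $\C$.

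\begin{thm}[Exponential separation {\cite[Theorem 1]{K}}]\label{main}
Suppose that a capped grope $(g^c,\gamma)$ of height $h$ and pairwise disjoint surfaces $\Sigma_1,\ldots,\Sigma_n$ are properly immersed in a $4$--manifold $M$, and that the surfaces miss the body of $g^c$. Let $N$ be a regular neighborhood of $g^c$. If $n\leq 2^h-1$, there is a homotopy of the surfaces, supported in $N$ and keeping them pairwise disjoint at all times, after which $\gamma$ bounds an immersed disk $\Delta\subset N$ in their complement.

For every $h$ this fails when $n=2^h$, even if the surfaces are required to be pairwise disjoint only at the two ends of the homotopy.
\end{thm}

The surfaces may be disconnected or non-orientable. The proof allows arbitrary self-intersections of $g^c$, including those which involve the body.

Here is the idea. Once we declare that meridians of the same surface commute, each surface determines an abelian normal subgroup. Count how many of these subgroups contain a given element. If two elements have a subgroup in common, their commutator is trivial. If they do not, the count for the commutator is at least the sum of the two counts. Thus the count doubles at each stage of the grope, and there are only $n$ subgroups available.

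The result on $\pi_1$--null disks is obtained by applying Theorem \ref{main} to normal disks at the double points.

\begin{thm}[{\cite[Theorem 3.5]{FT}, \cite[Theorem 3]{K}}]\label{null}
Let $G^c$ be a $4$--dimensional thickening of an immersed capped grope $(g^c,\gamma)$ of height $h$ with embedded body, and let $\phi\colon\pi_1G^c\to\pi$ be a homomorphism. Order the two sheets at each double point so that the first lies on a cap. If $\phi$ takes at most $2^h-1$ values on the resulting double point loops, then $\gamma$ bounds an immersed disk in $G^c$ whose double point loops lie in the kernel of $\phi$.
\end{thm}

Before giving the proofs we compare them with earlier work. The closest argument is the proof of the Grope Lemma by Krushkal and Teichner \cite[Section 3]{KT}, and the plan of combining finger moves with a commutator calculation comes from there and from \cite{FT}. In that argument the meridians normally generate the group of the complement. Its Milnor quotient \cite{M} is nilpotent and finitely presented (see \cite[Section 2]{BT}), and finger moves turn the group into this quotient. We need none of these facts. Our quotient maps onto $\pi_1N$, so it is usually not nilpotent, and we realize only the relations which occur in one expression for $\gamma$. What remains of the algebra is Lemma \ref{count}. It is a variant of Fitting's theorem on products of nilpotent normal subgroups \cite{F}, arranged to apply directly to the height of a grope. Lemma \ref{finger} is Casson's observation on finger moves \cite{C}, with a proof included. The price of the shorter argument is that $\Delta$ appears as a null-homotopy, without the explicit picture given in \cite{K}.

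The example showing sharpness is the one in \cite{K}, where it is identified with an iterated Bing double of the Hopf link and Milnor's $\bar\mu$--invariants are quoted. We check it directly with a matrix representation. This is an instance of Dwyer's method \cite{D}, with Clifford tori used as in \cite{FT2} and \cite[Section 4]{KT}.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Replace $M$ by the interior of $N$ relative to $M$, and set $\Sigma=\bigcup\Sigma_i$ and $X=M\sm\Sigma$. The space $X$ is connected and contains the body of the grope. A \emph{meridian} of $\Sigma_i$ is any element of $\pi_1X$ given by a small normal circle to $\Sigma_i$, with either orientation and any path to the base point. Let $R\subset\pi_1X$ be the subgroup generated by the commutators $[x,y]$ in which $x$ and $y$ are meridians of the same $\Sigma_i$. A conjugate of a meridian of $\Sigma_i$ is again one. Hence $R$ is normal, and the meridians of $\Sigma_i$ generate an abelian normal subgroup $A_i$ of $\Gamma=\pi_1X/R$.

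\begin{lemma}\label{count}
Let $A_1,\ldots,A_n$ be abelian normal subgroups of a group $\Gamma$. For $k\geq1$, let $F_k$ be the subgroup generated by the elements which lie in $A_i$ for at least $k$ values of $i$. Then $F_k$ is normal, $[F_k,F_k]\subset F_{2k}$, and $F_k=1$ for $k>n$.
\end{lemma}

\begin{proof}
The generating set of $F_k$ is invariant under conjugation, and is empty for $k>n$. Let $x$ and $y$ belong to it. If some $A_i$ contains both, then $[x,y]=1$. Otherwise there are at least $2k$ values of $i$ for which $A_i$ contains $x$ or $y$, and each of these $A_i$ contains $[x,y]$ because it is normal. So the generators of $F_k$ commute modulo $F_{2k}$.
\end{proof}

Since the $F_k$ are normal, it makes sense to say that an unbased circle in $X$ lies in $F_k$. Puncturing a cap at its intersections with $\Sigma$ shows that its boundary is a product of meridians, so it lies in $F_1$. If all curves of the symplectic basis of a body surface lie in $F_k$, then the boundary of that surface lies in $[F_k,F_k]\subset F_{2k}$. Descending through the $h$ stages, we find that $\gamma$ lies in $F_{2^h}$, which is trivial since $2^h>n$. In other words, $\gamma\in R$.

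\begin{lemma}[Finger moves]\label{finger}
If $\gamma\in R$, there is a compactly supported homotopy of the $\Sigma_i$, keeping them pairwise disjoint, after which $\gamma$ is null-homotopic in their complement.
\end{lemma}

\begin{proof}
Write $\gamma=[x_1,y_1]\cdots[x_r,y_r]$, where $x_j$ and $y_j$ are meridians of the same surface. Their two base paths form an arc from this surface to itself. By general position we may take the $r$ arcs to be disjointly embedded in the interior of $M$, to miss $\gamma$, and to meet $\Sigma$ only at their ends. Thin neighborhoods of the arcs are disjoint balls $B_j$, with coordinates $(z,w)$ in which
\[
B_j=D\times 2D,\qquad \Sigma\cap B_j=\{w=0\}\cup\{w=1\}.
\]
For a suitable base path, the image of $\pi_1(B_j\sm\Sigma)$ in $\pi_1X$ contains both $x_j$ and $y_j$. Let $V=2D\sm\{0,1\}$. The fiber $\{1\}\times V$ induces an isomorphism on $\pi_1$ when included in either of the spaces
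\[
\partial B_j\sm\Sigma=(\partial D\times V)\cup(D\times\partial(2D)),\qquad B_j\sm\Sigma=D\times V.
\]
By van Kampen's theorem, $Y=X\sm\bigcup\operatorname{int}B_j$ therefore has the same fundamental group as $X$. So our expression for $\gamma$ holds in $\pi_1Y$, with $x_j$ and $y_j$ carried by the $j$-th fiber.

Choose a smooth map $f\colon D\to D$ with $0$ as a regular value, such that $f=1$ near $\partial D$ and $f(z)=z$ for $|z|\leq\epsilon$. In each $B_j$, move the sheet $w=1$ linearly to the graph $w=f(z)$. Each ball meets only one of the surfaces, so they stay pairwise disjoint. The new complement $X'$ contains $Y$.

Now slide the twice punctured fiber inside $X'$, over a path from $z=1$ to $z=\epsilon$ which avoids the finitely many zeros of $f$. It arrives in
\[
(\epsilon D\times 2D)\sm\big(\{w=0\}\cup\{w=z\}\big)\ \simeq\ \C^*\times\C^*,
\]
whose fundamental group is abelian. Hence each $[x_j,y_j]$ is trivial in $\pi_1X'$, and so is $\gamma$.
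\end{proof}

A generic null-homotopy of $\gamma$ in $X'$ is the required immersed disk $\Delta$. This proves the first assertion.

We turn to sharpness, and set $n=2^h$. Take the model capped grope $g^c\subset\mathbb{R}^3$ of height $h$ in which every body surface has genus one \cite[Section 2.1]{FQ}. It has $n$ caps. Let $W$ be its $3$--dimensional thickening, with $\gamma\subset\partial W$, and place $g^c$ in the middle level of the contractible manifold $M=W\times[0,1]$. Let $\Sigma_i$ be the product of $[0,1]$ with a normal arc to the $i$-th cap in $W$, and choose $N$ to miss the circles $\partial\Sigma_i$. It suffices to show that if $\Sigma'_1,\ldots,\Sigma'_n$ are any pairwise disjoint properly immersed disks with $\partial\Sigma'_i=\partial\Sigma_i$, then $\gamma$ is essential in $X=M\sm\Sigma'$, where $\Sigma'=\bigcup\Sigma_i'$.

The copy of $g^c$ in $W\times\{0\}\subset\partial M$ meets $\Sigma'_i$ in a single point, on the $i$-th cap. So the boundary of that cap is a meridian of $\Sigma'_i$, and the boundary of each body surface is the commutator of its two basis curves. With suitable base paths and numbering, $\gamma$ is thus the $h$ times iterated commutator of meridians $m_1,\ldots,m_n$; for example $\gamma=[[m_1,m_2],[m_3,m_4]]$ when $h=2$.

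Let $U$ be the group of upper unitriangular matrices over $\F_2$, with rows and columns indexed by $0,\ldots,n$. Its elementary matrices $u_{pq}=1+e_{pq}$ satisfy $[u_{pq},u_{qr}]=u_{pr}$ for $p<q<r$. We will construct a homomorphism
\[
\rho\colon\pi_1X\longrightarrow U,\qquad \rho(m_i)=u_{i-1,i}.
\]
Then $\rho(\gamma)=u_{0n}\neq1$, as required. Observe that the conjugates of $u_{i-1,i}$ commute with one another: they have the form $1+T$ with $T$ supported in rows $<i$ and columns $\geq i$, and the product of two such $T$ is zero.

With $\F_2$ coefficients, Alexander duality in $M$ gives
\[
H_1(X)\cong H^2(\Sigma',\partial\Sigma'),\qquad
H_2(X)\cong H^1(\Sigma',\partial\Sigma')\cong H^1(\Sigma').
\]
Hence the $m_i$ form a basis of $H_1(X)$. The double point loops form a basis of $H_1(\Sigma')$, and the Clifford torus around a double point links the corresponding loop once and the others zero times. So the Clifford tori span $H_2(X)$. Since the disks are disjoint and connected, the two circle factors of such a torus are conjugates of $m_i^{\pm1}$ for the same $i$.

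Let $U_k\subset U$ consist of the matrices whose $(p,q)$ entries vanish for $0<q-p<k$. Then $U_1=U$, $U_{n+1}=1$, and $Z=U_k/U_{k+1}$ is an $\F_2$--vector space, central in $U/U_{k+1}$. Starting with the trivial homomorphism $\rho_1$, suppose that $\rho_k\colon\pi_1X\to U/U_k$ has the prescribed values on the $m_i$. The obstruction to lifting it to $U/U_{k+1}$ is the pullback of the extension class to
\[
H^2(X;Z)=\operatorname{Hom}(H_2(X),Z).
\]
The restriction of $\rho_k$ to a Clifford torus does lift: send the two generators to conjugates of $u_{i-1,i}$, which commute. So the obstruction vanishes and $\rho_k$ lifts. The values of a lift on the $m_i$ are correct up to elements of $Z$, and multiplying it by a homomorphism $\pi_1X\to H_1(X)\to Z$ corrects them. This defines $\rho_{k+1}$, and we take $\rho=\rho_{n+1}$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{null}.}
Undoing the plumbings exhibits $G^c$ as a quotient of a simply connected manifold $H$, the thickening of an embedded capped grope. A double point $a$ gives two copies $P_a$, $Q_a$ of $D\times D$ in $H$, around pieces $D\times\{0\}$ of its first and second sheets. They are identified in $G^c$ by interchanging the factors. Let $s_a\in\pi$ be the image of the double point loop, which enters $P_a$ and leaves from $Q_a$.

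Consider the normal disks $E_a=\{0\}\times D\subset P_a$, and collect those with the same label $s_a$ into one surface. There are at most $2^h-1$ such surfaces, and they miss the body. Theorem \ref{main}, applied in $H$, moves the $E_a$ to disks $E'_a$ and gives a disk $\Delta$ on $\gamma$ which misses them. Moreover $E'_a\cap E'_b=\varnothing$ unless $s_a=s_b$. Each $Q_a$ is a neighborhood of a $2$--disk disjoint from the surfaces, so the arcs in Lemma \ref{finger} may be chosen to avoid it. We may therefore assume that every $E'_b$ misses every $Q_a$.

By transversality, and an isotopy in a fixed small neighborhood of the $Q_a$, arrange that $\Delta$ meets each $Q_a$ in sheets $D\times\{w\}$, with $w$ as close to $0$ as we please. The boundary of such a sheet is identified in $G^c$ with the circle $\{w\}\times\partial D\subset P_a$, which bounds a small perturbation of $E'_a$. Replace each sheet by this perturbation. The result is an immersed disk on $\gamma$ in $G^c$.

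The pieces of the new disk avoid the interiors of the $Q_a$, so its double points are already present in $H$. At a double point of the remaining part of $\Delta$, the loop comes from $H$ and is trivial. Any other double point lies on copies of $E'_a$ and $E'_b$, possibly the same copy, with $s_a=s_b$. Its loop passes from $Q_a$ to $P_a$, later from $P_b$ to $Q_b$, and otherwise stays in $H$. Its image under $\phi$ is $s_a^{-1}s_b=1$. \qed

\end{document}
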